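\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\AL}{\mathscr{S}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dist}{dist}

\title[Regular covers without regular projections]{Regular covers of subanalytic sets without regular projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

Fix a real analytic manifold $M$ of dimension $n\ge 1$ with a Riemannian metric, and write $\AL(M)$ for the family of its open relatively compact subanalytic subsets. This note gives elementary proofs of the three theorems on $\AL(M)$ obtained by Parusi\'nski in \cite{parusinski}. A member of $\AL(M)$ is an \emph{open subanalytic Lipschitz ball} if some subanalytic bi-Lipschitz homeomorphism carries its closure onto the closed unit ball of $\R^n$.

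\begin{thm}\label{algebra}
For every $U\in\AL(M)$, the function $1_U$ is an integer linear combination of characteristic functions of open subanalytic Lipschitz balls.
\end{thm}

A set with a cusp need not be a finite union of Lipschitz balls. The main theorem of \cite{parusinski} provides instead a cover by topological balls with large overlaps.

\begin{thm}\label{cover}
Every $U\in\AL(M)$ is the union of finitely many sets $U_i\in\AL(M)$ with the following properties:
\begin{enumerate}
\item each $U_i$ admits a subanalytic homeomorphism onto an open ball of $\R^n$;
\item for some constant $C$ and all $x\in U$,
$$\dist(x,M\setminus U)\le C\max_i\dist(x,M\setminus U_i).$$
\end{enumerate}
If $M$ is the Euclidean space $\R^n$, one can take $C=\sqrt n\,(6n+3)^n$.
\end{thm}

A finite open cover satisfying (2) is called \emph{regular}. The proof in \cite{parusinski} rests on the subanalytic version of Mostowski's regular projection theorem. Oudrane \cite{oudrane} uses a weak form of that theorem, valid in all o-minimal structures. An approach due to Nguyen, described in the introduction of \cite{oudrane}, obtains regular projections after a bi-Lipschitz homeomorphism, by means of Valette's theorem on good directions \cite{valette2005}.

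The proof given here needs only cell decomposition. We cut $U$ into graphs of bounded slope, of all dimensions, and thicken each graph to a tube whose radius is the distance to the complement of $U$. A point of a graph is either well inside its tube or close to a set of smaller dimension, where induction applies. The argument occupies Subsections \ref{sheets}--\ref{proofcover}. It gives the explicit constant above, which is not in \cite{parusinski}. With a more careful choice of the bases of the graphs, it also gives the stronger statement of that paper.

\begin{thm}\label{extra}
The sets $U_i$ in Theorem \ref{cover} can be chosen to be open L-regular cells.
\end{thm}

These cells are defined in Subsection \ref{Lregular}. The two lemmas of that subsection, and the ideas of their proofs, are due to Kurdyka \cite{kurdyka}, see also \cite{kurdykaparusinski}. We prove them in full, and Theorem \ref{cover} does not use them. The closest precedent for our induction is the work of Kocel-Cynk, Paw\l ucki and A.~Valette on regularized distance functions \cite{KPV}, where strata are treated successively in neighborhoods of width proportional to the distance from a closed set. Finite covers by open cells, without metric control, go back to Wilkie \cite{wilkie}. For Theorem \ref{algebra} we keep the inclusion--exclusion idea of \cite{parusinski}.

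Throughout, $\partial Y=\overline Y\setminus Y$. If $U$ contains a whole connected component of $M$, we read $\dist(x,M\setminus U)$ as $1$ on that component.

\section{Proofs}

\subsection{Reduction to Euclidean space}\label{reduction}
Take finitely many analytic charts $\varphi_\alpha:V_\alpha\to\R^n$, each onto $\R^n$, such that the preimages $W_\alpha$ of the open unit ball cover $\overline U$. Each $\varphi_\alpha$ is bi-Lipschitz on the compact subsets of $V_\alpha$. Since $U$ is a disjoint union of subanalytic subsets of the $W_\alpha$, Theorem \ref{algebra} follows once its conclusion is known for all bounded subanalytic subsets of $\R^n$, open or not.

By compactness there is $\delta>0$ such that each $x\in U$ satisfies $\dist(x,M\setminus W_\alpha)\ge\delta$ for some $\alpha$. For this $\alpha$,
$$
\dist(x,M\setminus(U\cap W_\alpha))\ge\min\{\delta,\dist(x,M\setminus U)\}.
$$
As $\dist(\cdot,M\setminus U)$ is bounded on $U$, the sets $U\cap W_\alpha$ form a regular cover of $U$. Regular covers of these sets therefore combine to a regular cover of $U$. For an open $G\subset W_\alpha$ and $x\in G$ we have $\dist(x,M\setminus G)=\dist(x,\partial G)$ with $\partial G\subset\overline{W_\alpha}$, and likewise in $\R^n$. So a regular cover of $\varphi_\alpha(U\cap W_\alpha)$ pulls back to a regular cover of $U\cap W_\alpha$. L-regular cells in $M$ are by definition the preimages, under charts onto $\R^n$, of those in $\R^n$. Thus we may assume $M=\R^n$ in Theorems \ref{cover} and \ref{extra} as well.

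\subsection{Cell decomposition}\label{cells}
From now on subanalytic means globally subanalytic; for bounded sets this is the usual notion. We use the following standard facts, see \cite{vandendries}, \cite{driesmiller} and \cite[Chapters 1 and 2]{valette2025}.

Sets and maps defined from subanalytic ones by first order formulas are subanalytic. This applies to closures, distance functions, derivatives and tangent spaces. Dimension has its usual properties; in particular $\dim\partial Y<\dim Y$ for nonempty subanalytic $Y$.

The only \emph{cell} of $\R^0$ is $\R^0$. A \emph{cell decomposition} of $\R^n$ is given by a cell decomposition of $\R^{n-1}$ and, on each of its cells $D$, finitely many functions $\xi_1<\dots<\xi_m$ that are analytic and subanalytic. Its \emph{cells} are the graphs of these functions and the bands into which the graphs cut $D\times\R$. Cells are connected analytic submanifolds.

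\begin{thm}[{see \cite[Theorem 1.2.3]{valette2025}}]\label{celldec}
For finitely many subanalytic subsets of $\R^n$ there is a cell decomposition compatible with them, that is, such that each of them is a union of cells.
\end{thm}

Applied to the graph of a subanalytic function, this partitions its domain into cells on which the function is analytic.

A bounded open cell has the form
\begin{equation}\label{opencell}
A=\{x;\ f_j(x_1,\dots,x_{j-1})<x_j<g_j(x_1,\dots,x_{j-1}),\ j=1,\dots,n\},
\end{equation}
where $f_j<g_j$ are analytic and subanalytic on the projection $A_{j-1}$ of $A$ to $\R^{j-1}$. The map
\begin{equation}\label{straighten}
x\mapsto\Bigl(\frac{x_j-f_j}{g_j-f_j}\Bigr)_{j=1,\dots,n}
\end{equation}
is a subanalytic homeomorphism of $A$ onto $(0,1)^n$. Hence $A$ has property (1) of Theorem \ref{cover}.

\subsection{Graphs of bounded slope}\label{sheets}
A \emph{$k$-sheet} is a bounded set $S\subset\R^n$ that, after a permutation of the coordinates, has the form
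\begin{equation}\label{sheet}
S=\gamma(D),\qquad \gamma(y)=(y,h(y)).
\end{equation}
Here the \emph{base} $D$ is open in $\R^k$, and $h:D\to\R^{n-k}$ is analytic and subanalytic with $|\partial h_i/\partial y_j|\le1$ for all $i,j$. So a $0$-sheet is a point and an $n$-sheet is an open set. The next lemma is standard.

\begin{lem}\label{lem_sheets}
Let $Y\subset\R^n$ be bounded and subanalytic, $\dim Y\le k$, and let $d:Y\to\R$ be subanalytic. Then $Y$ is the disjoint union of a set of dimension $<k$ and finitely many $k$-sheets, whose bases are open cells and on each of which $d$ is analytic.
\end{lem}

\begin{proof}
By Theorem \ref{celldec} we may assume that $Y$ is a cell of dimension $k$ on which $d$ is analytic. After a permutation of the coordinates, any $k$-dimensional linear subspace of $\R^n$ is the graph of a linear map $\R^k\to\R^{n-k}$ with entries in $[-1,1]$. To see this, write a basis as an $n\times k$ matrix, move a $k\times k$ minor of largest absolute value to the top, and apply Cramer's rule.

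Split $Y$ into finitely many subanalytic sets, on each of which one permutation does this for all the tangent spaces $T_xY$. Decompose each set into cells in the permuted coordinates. If such a cell $S$ has dimension $k$, then $T_xS=T_xY$ for $x\in S$, so the projection of $S$ to $\R^k$ is an open cell. As $\dim S=k$, the last $n-k$ steps in the construction of $S$ are graphs. Thus $S$ is a $k$-sheet.
\end{proof}

\subsection{The tube around a sheet}
We write $|\cdot|$ for the maximum norm, $\|\cdot\|$ for the Euclidean norm, and $B(x,r)$ for the open cube $\{q;\ |q-x|<r\}$. Fix $U\in\AL(\R^n)$ and put
$$
d(x)=\min\{|x-q|;\ q\notin U\}.
$$
This function is subanalytic and $1$-Lipschitz for $|\cdot|$, and $B(x,d(x))\subset U$.

Let $S\subset U$ be a sheet \eqref{sheet} on which $d$ is analytic. Its \emph{tube} is
$$
T(S)=\{(y,z)\in D\times\R^{n-k};\ |(y,z)-\gamma(y)|<d(\gamma(y))\}\subset U.
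$$
For $k=n$ this is $S$ itself. In general it is given over $D$ by
\begin{equation}\label{tube}
h_i(y)-d(\gamma(y))<z_i<h_i(y)+d(\gamma(y)),\qquad i=1,\dots,n-k,
\end{equation}
so it is an open cell, in the permuted coordinates, whenever $D$ is one.

\begin{lem}\label{lem_tube}
Let $x\in S$ and $0<r\le d(x)$. If $B(x,r)$ does not meet $\partial S$, then $B(x,r/(2n+1))\subset T(S)$.
\end{lem}

\begin{proof}
Write $x=\gamma(y)$. The map $\gamma$ is $n$-Lipschitz for $|\cdot|$ on each segment contained in $D$. It follows that $B(y,r/n)\subset D$. Otherwise, let $y^*$ be a point of $\R^k\setminus D$ nearest to $y$. Then $\gamma$ has a limit along the segment $[y,y^*)\subset D$, and this limit lies in $B(x,r)\cap\partial S$.

Now let $s=r/(2n+1)$ and $(u,z)\in B(x,s)$. Then $[y,u]\subset D$ and $|\gamma(u)-x|\le ns$. Hence
\[
|(u,z)-\gamma(u)|<s+ns=r-ns\le d(x)-ns\le d(\gamma(u)).\qedhere
\]
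\end{proof}

\subsection{Proof of Theorem \ref{cover}}\label{proofcover}
We keep $U$ and $d$ fixed and prove a statement about all subanalytic subsets of $U$. Put $c_k=(6n+3)^{-k}$.

\begin{prop}\label{prop_main}
Let $Y\subset U$ be subanalytic, $\dim Y\le k$, where $0\le k\le n$. There are finitely many sets $U_i\subset U$, each an open cell after a permutation of the coordinates, such that for every $x\in Y$ the cube $B(x,c_kd(x))$ lies in some $U_i$.
\end{prop}

\begin{proof}
We use induction on $k$. If $k=0$, then $Y$ is finite and we take the cubes $B(x,d(x))$, $x\in Y$.

Let $k>0$. By Lemma \ref{lem_sheets}, $Y=Z\cup S_1\cup\dots\cup S_m$, where $\dim Z<k$ and the $S_j$ are $k$-sheets over open cells, with $d$ analytic on each $S_j$. The set
$$
Y'=Z\cup\bigcup_j(U\cap\partial S_j)
$$
has dimension $<k$. As the $U_i$ we take the tubes $T(S_j)$ together with the sets that the induction hypothesis provides for $Y'$.

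Let $x\in Y$ and put $r=c_{k-1}d(x)/3$. Then $r\le d(x)/3$ and $c_kd(x)=r/(2n+1)$. If $B(x,r)$ contains a point $p\in Y'$, then $d(p)\ge 2d(x)/3$, so
$$
B(x,r)\subset B(p,2r)\subset B(p,c_{k-1}d(p)).
$$
The last cube lies in one of the sets chosen for $Y'$. If $B(x,r)$ misses $Y'$, then $x$ belongs to some $S_j$, and $B(x,r)$, being contained in $U$, misses $\partial S_j$. By Lemma \ref{lem_tube}, $B(x,c_kd(x))\subset T(S_j)$.
\end{proof}

Take $Y=U$ and $k=n$. The sets $U_i$ cover $U$ and have property (1). For $x\in U$ the Euclidean distances satisfy
$$
\dist(x,\R^n\setminus U)\le\sqrt n\,d(x)\le\sqrt n\,c_n^{-1}\max_i\dist(x,\R^n\setminus U_i).
$$
Theorem \ref{cover} is proved. \qed

\subsection{L-regular cells}\label{Lregular}
An \emph{open L-regular cell} of $\R^n$ is a bounded set that, in some orthonormal coordinates, is an open cell \eqref{opencell} whose functions $f_j,g_j$ all have bounded gradients. We also count $\R^0$ as such a cell.

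\begin{lem}[\cite{kurdyka}]\label{lem_lipschitz}
A $C^1$ function with bounded gradient on an open L-regular cell $A$ is Lipschitz.
\end{lem}

\begin{proof}
It suffices to join any $p,q\in A$ by a piecewise $C^1$ path in $A$ of length at most a constant times $\|p-q\|$. By induction on $n$, their projections are so joined in $A_{n-1}$. The point $p$ lies on the graph of $(1-t)f_n+tg_n$ for some $t\in(0,1)$. Lift the path to this graph. The lift has length at most $K\|p-q\|$, where $K$ depends only on $A$. It ends on the vertical line through $q$, within $(K+1)\|p-q\|$ of $q$, and a vertical segment completes the path.
\end{proof}

In particular the $f_j,g_j$ are Lipschitz and extend continuously to $\overline{A_{j-1}}$. By induction on $n$, $A$ is the interior of
$$
\overline A=\{(x',x_n);\ x'\in\overline{A_{n-1}},\ f_n(x')\le x_n\le g_n(x')\}.
$$
So $A$ is the interior of an L-regular set, which is the definition used in \cite{parusinski}.

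\begin{lem}[\cite{kurdyka}]\label{lem_kurdyka}
Every bounded subanalytic $E\subset\R^n$ is the disjoint union of a set of dimension $<n$ and finitely many open L-regular cells.
\end{lem}

\begin{proof}
The \emph{walls} of a cell \eqref{opencell} are the $2n$ analytic hypersurfaces $\{x_j=f_j\}$ and $\{x_j=g_j\}$ of $A_{j-1}\times\R^{n-j+1}$, $j=1,\dots,n$. They cover $\partial A$: at a point of $\partial A$, the first inequality of \eqref{opencell} that fails becomes an equality. Call $A$ \emph{$\varepsilon$-flat} if each wall $H$ has, at every point, a unit normal within Euclidean distance $\varepsilon$ of a fixed unit vector $\nu_H$.

\emph{Step 1. For each $\varepsilon>0$ the statement holds with $\varepsilon$-flat cells in place of L-regular ones.} This is clear for $n=1$. For $n>1$ we may assume that $E$ is the band between $f<g$ over an open cell $D$. Cover the unit sphere by finitely many balls of radius $\varepsilon$ centered on it. Partition $D$ into finitely many subanalytic sets over each of which the upward unit normal to the graph of $f$ stays in one ball, and likewise for $g$. Apply Step 1 in $\R^{n-1}$ to these sets. The bands between $f$ and $g$ over the resulting cells are $\varepsilon$-flat, and the rest of $E$ has dimension $<n$.

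\emph{Step 2.} We prove the lemma by induction on $n$, the case $n=1$ being clear. Choose $\varepsilon$ so small that, for a unit vector $\nu$, the zone $\{v;\ |\langle v,\nu\rangle|<2\varepsilon\}$ occupies less than $1/(2n)$ of the area of the unit sphere. By Step 1 we may assume that $E$ is an $\varepsilon$-flat cell. Some unit vector $v$ avoids the zones of all $2n$ vectors $\nu_H$. Then $|\langle v,\nu\rangle|\ge\varepsilon$ for every unit normal $\nu$ to a wall of $E$.

Pass to orthonormal coordinates with last basis vector $v$, and take a cell decomposition compatible with $\partial E$ and the walls. Let $D$ be an open cell of the induced decomposition of $\R^{n-1}$. Over $D$, the set $\partial E$ is a union of graphs of analytic functions $\xi_1<\dots<\xi_m$. Each graph lies in a wall, so $\|\grad\xi_i\|\le1/\varepsilon$. The set $E\cap(D\times\R)$ is bounded, and it is open and closed in $(D\times\R)\setminus\partial E$. Hence it is a union of bands $\{\xi_i<x_n<\xi_{i+1}\}$.

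If this union is nonempty, then $D$ is bounded and we apply the induction hypothesis to $D$. The parts of these bands over the resulting L-regular cells are L-regular, since an orthogonal change of the first $n-1$ coordinates preserves $\|\grad\xi_i\|$. After doing this for every $D$, the rest of $E$ lies over a set of dimension $<n-1$.
\end{proof}

\subsection{Proof of Theorem \ref{extra}}\label{proofextra}
Apply Lemma \ref{lem_kurdyka} in $\R^k$ to the base of each sheet in Lemma \ref{lem_sheets}, and restrict the sheet to the cells obtained. The part left over has dimension $<k$. Thus Lemma \ref{lem_sheets} also holds with open L-regular cells as bases.

Let $S\subset U$ be a sheet with such a base, and with $d$ analytic on $S$. The function $d\circ\gamma$ is analytic and locally $n$-Lipschitz, so the functions $h_i\pm d\circ\gamma$ in \eqref{tube} have bounded gradients. This remains true in the orthonormal coordinates of $\R^k$ in which the base is L-regular. Hence $T(S)$ is an open L-regular cell.

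Use these sheets in the proof of Proposition \ref{prop_main}. The estimates are unchanged, because Lemma \ref{lem_tube} holds for any open base. Every $U_i$ produced is a cube or a tube, hence an open L-regular cell, and in particular has property (1). \qed

\subsection{Proof of Theorem \ref{algebra}}
By the first paragraph of Subsection \ref{proofextra} and induction on dimension, a bounded subanalytic subset of $\R^n$ is a finite disjoint union of sheets with L-regular bases. So it suffices to treat one such $k$-sheet $S$. In suitable orthonormal coordinates $S$ is defined by the successive conditions
$$
f_j<x_j<g_j\quad(j\le k),\qquad x_j=f_j\quad(j>k).
$$
Here $f_j,g_j$ are bounded subanalytic functions of $x_1,\dots,x_{j-1}$, defined where the preceding conditions hold. They are Lipschitz by Lemma \ref{lem_lipschitz}. Extend them to bounded subanalytic Lipschitz functions on $\R^{j-1}$: for an $L$-Lipschitz function $f$, take the classical extension $p\mapsto\sup_q(f(q)-L\|p-q\|)$ and truncate it. Choose $R$ so that all the extensions take values in $[-R+1,R-1]$.

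Let $\chi_j(a,b)$ be the characteristic function of $\{x\in\R^n;\ a<x_j<b\}$. Then $1_S=F_1\cdots F_n$, where
$$
F_j=\begin{cases}
\chi_j(f_j,R)+\chi_j(-R,g_j)-\chi_j(-R,R), & j\le k,\\
\chi_j(-R,R)-\chi_j(-R,f_j)-\chi_j(f_j,R), & j>k.
\end{cases}
$$
Indeed, at a point satisfying the first $j-1$ conditions, $F_j$ equals $1$ if the $j$-th condition holds and $0$ otherwise. Expanding the product gives a sum of terms $\pm1_W$ with
$$
W=\{x;\ a_j<x_j<b_j,\ j=1,\dots,n\},
$$
where $a_j,b_j$ are bounded subanalytic Lipschitz functions on $\R^{j-1}$ and $b_j-a_j\ge1$.

Formula \eqref{straighten}, with $a_j,b_j$ in place of $f_j,g_j$, defines a subanalytic bijection of $\R^n$. It is Lipschitz on bounded sets, and so is its inverse, which is given recursively by $x_j=a_j+t_j(b_j-a_j)$. It maps $W$ onto $(0,1)^n$, hence $\overline W$ onto $[0,1]^n$. Radial rescaling about the center is a semialgebraic bi-Lipschitz homeomorphism of this cube onto a closed ball. So each $W$ is an open subanalytic Lipschitz ball. \qed

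\begin{rem}
In $\R^n$ we used no property of subanalytic sets beyond those in Subsection \ref{cells}. These hold in every o-minimal expansion of the real field, with $C^p$, $1\le p<\infty$, in place of analytic \cite{driesmiller}. With this change, all three theorems hold for bounded open definable subsets of $\R^n$, with the same constant $C$. In particular Theorem \ref{extra} remains true in structures that are not polynomially bounded, where the regular projection theorem fails \cite{oudrane}.
\end{rem}

\end{document}
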